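\documentclass[11pt]{article}

\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\lmax}{l_{max}}
\newcommand{\lcurr}{\Delta_{curr}}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\Alg}{\texttt{AprxDiamWSPD}}
\DeclareMathOperator{\vol}{vol}

\title{A Short Analysis of Har-Peled's Algorithm\\ for the Diameter of a Point Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, self-contained proof that Har-Peled's algorithm
  $\eps$-approximates the diameter of $n$ points in $\Real^d$ in
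  $O((n+1/\eps^{3(d-1)/2})\log(1/\eps))$ time. The proof charges each
  step of the algorithm to a small cube in $\Real^{2d}$, and compares
  volumes. The volume available to the cubes is bounded by looking at
  the two diagonals of a parallelogram.
\end{abstract}

\section{Introduction}

The diameter $\Delta$ of a set $P$ of $n$ points in $\Real^d$ is the
largest distance between two of its points. In three dimensions it can
be found in $O(n\log n)$ time \cite{CS89,Ram00}, but the algorithms are
intricate. In any fixed dimension it can be approximated in near-linear
time \cite{Cha02,AFM17}.

Har-Peled \cite{Har01} proposed an algorithm, \Alg{}, whose appeal is
that it is easy to program and fast on real inputs. It refines a pair
decomposition of $P$, always working on the most promising pair and
dropping pairs that cannot improve the answer by much. His main theorem
\cite[Theorem~4.15]{Har01} states that it finds two points at distance
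at least $(1-\eps)\Delta$ in
\[
  O\!\left(\left(n+\frac{1}{\eps^{3(d-1)/2}}\right)\log\frac1\eps\right)
\]
time. The analysis is much harder than the algorithm. It starts from
the packing lemma of Callahan and Kosaraju \cite{CK95}, shows that the
relevant nodes are near the boundary of the convex hull, and counts grid
cells near a convex surface. It then clusters the pairs, bounds the size
of each cluster, proves that different clusters have well-separated
directions, and packs those directions on the sphere.

We prove the same theorem, for the same algorithm, without these steps
and without appealing to any outside result. The idea is to regard a
pair of points as one point of $\Real^{2d}$. Suppose that $\Delta=1$.
Each pair that the algorithm refines at scale $s$ owns a cube of side
$s/2$ in $\Real^{2d}$, and this cube consists of pairs $(x,y)$ that are
diametrical up to an error of $O(s)$. For such a pair, $x-y$ lies in a
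spherical shell of volume $O(s)$. Once $x-y$ is fixed, $y$ lies in a box
with one side $O(s)$ and $d-1$ sides $O(\sqrt s)$. So the number of
cubes is of order at most
\[
  \frac{s\cdot s\cdot s^{(d-1)/2}}{s^{2d}}=\frac{1}{s^{3(d-1)/2}}.
\]
The algorithm never goes below scale $\Omega(\eps)$, and the bound
follows.

Section~\ref{sec:prelim} fixes notation and reviews the work closest to
our argument. Section~\ref{sec:alg} recalls the algorithm and proves it
correct. Section~\ref{sec:analysis} bounds its running time, and
Section~\ref{sec:concl} has some closing comments.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $P\subseteq\Real^d$ has $n\ge2$ points and diameter
$\Delta$, and $|pq|$ is the distance between $p$ and $q$. The dimension
$d\ge 2$ is fixed, and hidden constants depend only on $d$. We take
$0<\eps\le1/2$. (For larger $\eps$ the same proof gives $O(n)$ time. For
$d=1$ the algorithm stops right after computing the bounding interval.)

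\subsection{Fair Split Tree}

Each node $u$ of the fair split tree \cite{CK95} stores a set
$P(u)\subseteq P$, with $P(\rt)=P$. Let $\R(u)$ be the smallest
axis-parallel box containing $P(u)$. Write $c(u)$ for its center, $r(u)$
for half its diagonal, and $\lmax(u)$ for the length of its longest
edge. If $\lmax(u)>0$, then \emph{splitting} $u$ means cutting $\R(u)$
by the hyperplane that perpendicularly bisects a longest edge. The
points on the two sides form the two children of $u$, with points on the
hyperplane going to either one. Both children are nonempty, since
$\R(u)$ is minimal. A split takes $O(|P(u)|)$ time.

For an ordered pair of nodes $\mu=(u,v)$, put
\[
  P(\mu)=P(u)\times P(v),\qquad
  \ell(\mu)=\max(\lmax(u),\lmax(v)),\qquad
  M(\mu)=|c(u)c(v)|+r(u)+r(v).
\]
Since $r(u),r(v)\le\sqrt d\,\ell(\mu)/2$, the triangle inequality gives
\begin{equation}\label{eq:M}
  |pq|\;\le\; M(\mu)\;\le\;|pq|+2\sqrt d\,\ell(\mu)
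  \qquad\text{for all }(p,q)\in P(\mu).
\end{equation}

\subsection{Review of Related Arguments}

None of the results below is used in the proof, but several of its
ingredients come from them.

\paragraph{The original analysis}
The grouping of pairs by scale, the approximation guarantee, the lower
bound on the scale, and the bound on the cost of building the tree all
follow \cite{Har01}. Our parallelogram inequality is a relative of
Lemma~4.11 there, which treats two nearly parallel, nearly diametrical
segments. Integrating over the difference $x-y$ lets us compare only
segments that are exact translates of each other, and this is what
removes the clustering.

\paragraph{Cells and volumes}
The cells in Section~\ref{sec:analysis} are the outer rectangles of
Callahan and Kosaraju \cite{CK95}, taken in $\Real^{2d}$, and the reason
that they are not thin is theirs. Bounding a best-first search by
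packing its cells into a set of near-optimal points is a standard method
in Lipschitz optimization \cite{Mun11,BCG21}.

\paragraph{Nearly diametrical pairs}
Mayer and Molchanov \cite{MM07} study such pairs in a ball through their
difference vectors, and the exponent $(d+3)/2$ of Lemma~\ref{lem:volume}
appears in their work. Slicing $K\times K$ by the difference vector is
the classical covariogram formula \cite{Mat75}. Steinerberger
\cite{Ste25} conjectured a sharp inequality between the numbers of
nearly diametrical pairs and of close pairs. It was proved in the plane
by Dam\'asdi and Ploscaru \cite{DP26}, and in all dimensions by Korsky
\cite{Kor26}. Korsky's theorem, applied to Lebesgue measure on a
boundary layer of the convex hull, implies Lemma~\ref{lem:volume}, so we
do not claim that estimate as new. His theorem covers arbitrary measures
and rests on $L^2$ bounds for incidence operators. For the volume bound
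that we need, a few lines suffice.

\section{The Algorithm}
\label{sec:alg}

We restate \Alg{} from \cite{Har01}. It keeps an estimate $\lcurr$,
initially $\lmax(\rt)$, and a heap of pairs of nodes keyed by $M$. Call
a pair $\mu$ \emph{short} if $M(\mu)\le(1+\eps)\lcurr$.

To \emph{create} a pair $\mu$, the algorithm picks any
$(p_\mu,q_\mu)\in P(\mu)$ and sets
$\lcurr\leftarrow\max(\lcurr,|p_\mu q_\mu|)$. It then discards $\mu$ if
it is short, and inserts it into the heap otherwise.

The algorithm first creates $(\rt,\rt)$. While the heap is nonempty, it
removes a pair $\mu=(u,v)$ with the largest key. If $\mu$ is now short,
it is discarded. Otherwise $\mu$ is \emph{expanded}: take whichever of
$u,v$ has the larger $\lmax$, breaking ties arbitrarily, and split it
unless this was done before. Replacing this entry of $\mu$ by each of
its two children gives two pairs, the \emph{children} of $\mu$, and both
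are created.

The output is the final value of $\lcurr$. Two points at least this far
apart are available too: those of the last update or, if there was none,
the two extreme points that determine $\lmax(\rt)$.

\begin{lemma}\label{lem:alg}
  The algorithm stops, and its output lies in $[(1-\eps)\Delta,\Delta]$.
  Moreover, every expanded pair $\mu$ satisfies
  \[
    \text{\upshape(i)}\ \ \ell(\mu)>\frac{\eps\Delta}{2d},
    \qquad\qquad
    \text{\upshape(ii)}\ \ |p_\mu q_\mu|\ge\Delta-2\sqrt d\,\ell(\mu).
  \]
\end{lemma}

\begin{proof}
  The estimate never decreases, and $\Delta/\sqrt d\le\lcurr\le\Delta$
  at all times. When $\mu$ is chosen for expansion we have
  $|p_\mu q_\mu|\le\lcurr$, so by~\eqref{eq:M},
  \[
    (1+\eps)\lcurr<M(\mu)\le\lcurr+2\sqrt d\,\ell(\mu).
  \]
  This gives (i). In particular $\ell(\mu)>0$, so the expansion is well
  defined and divides $P(\mu)$ into two nonempty parts. Hence there are
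  fewer than $n^2$ expansions, and the algorithm stops.

  Between iterations, the sets $P(\nu)$ of the pairs $\nu$ that are in
  the heap or were discarded partition $P\times P$. Let $\nu$ be the
  pair whose set contains a fixed diametrical pair of points, so that
  $M(\nu)\ge\Delta$. If $\nu$ was discarded, then
  $(1+\eps)\lcurr\ge\Delta$. This is the case at the end, so the output
  is at least $\Delta/(1+\eps)\ge(1-\eps)\Delta$.

  Now consider the start of the iteration that expands $\mu$. If $\nu$
  is in the heap, then $M(\mu)\ge M(\nu)\ge\Delta$. If not, then
  $M(\mu)>(1+\eps)\lcurr\ge\Delta$. In both cases (ii) follows
  from~\eqref{eq:M}.
\end{proof}

\section{Theoretical Analysis of \Alg}
\label{sec:analysis}

Scale $P$ so that $\Delta=1$. We first show that nearly diametrical
pairs occupy little volume in $\Real^{2d}$, and then that each expansion
uses up a share of that volume.

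\begin{lemma}\label{lem:volume}
  Let $0<\delta\le1/2$, and let $K\subseteq\Real^d$ be a compact set of
  diameter at most $1+\delta$. Then
  $X=\{(x,y)\in K\times K : |xy|\ge1-\delta\}$ has volume
  $O(\delta^{(d+3)/2})$.
\end{lemma}

\begin{proof}
  For $(x,y)\in X$, the vector $z=x-y$ lies in the shell
  $1-\delta\le|z|\le1+\delta$, which has volume $O(\delta)$. Fix $z$ in
  the shell, and let $F_z=\{y : y\in K,\ y+z\in K\}$. If $y$ and $y+t$
  both belong to $F_z$, then $K$ contains the four vertices
  $y,\ y+z,\ y+z+t,\ y+t$ of a parallelogram. Its diagonals $z+t$ and
  $z-t$ therefore have length at most $1+\delta$, and so
  \[
    |t|^2+2\,|\langle t,z\rangle|
    \;=\;\max\bigl(|z+t|^2,|z-t|^2\bigr)-|z|^2
    \;\le\;(1+\delta)^2-(1-\delta)^2\;=\;4\delta .
  \]
  Thus $|t|\le2\sqrt\delta$ and, since $|z|\ge1/2$, the component of $t$
  along $z$ has length at most $4\delta$. So $F_z$ fits in a box with
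  one side $8\delta$, parallel to $z$, and $d-1$ sides $4\sqrt\delta$.
  The map $(x,y)\mapsto(x-y,y)$ preserves volume, and integrating over
  the shell gives
  \[
    \vol X=\int \vol F_z\,dz
    =O\bigl(\delta\cdot\delta\cdot\delta^{(d-1)/2}\bigr). \qedhere
  \]
\end{proof}

View a pair $\mu=(u,v)$ as the box
$\R(\mu)=\R(u)\times\R(v)\subseteq\Real^{2d}$. Its longest edge has
length $\ell(\mu)$. Expanding $\mu$ cuts this box by a hyperplane that
bisects a longest edge, and the boxes of the two children lie one in
each half. Call the direction of that edge the \emph{axis} of $\mu$.
There are $2d$ possible axes.

The same hyperplanes define a \emph{cell} $C(\mu)\supseteq\R(\mu)$ for
each created pair. The cell of $(\rt,\rt)$ is $\Real^{2d}$. When $\mu$
is expanded, its hyperplane cuts $C(\mu)$ into two closed parts, which
are the cells of its children. Cells are axis-parallel boxes, possibly
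unbounded. Two cells have disjoint interiors unless one of the two pairs
descends from the other.

\begin{observation}\label{obs:fat}
  Every side of $C(\mu)$ has length at least $\ell(\mu)/2$.
\end{observation}

\begin{proof}
  This holds for the first pair. Suppose it holds for $\nu$, and let
  $\mu$ be a child of $\nu$. The side of $C(\nu)$ that is cut retains
  half of the bisected edge of $\R(\nu)$, so it still has length at
  least $\ell(\nu)/2$. The other sides do not change, and
  $\ell(\mu)\le\ell(\nu)$.
\end{proof}

\begin{lemma}\label{lem:count}
  For $0<s\le1/2$, the algorithm expands $O(1/s^{3(d-1)/2})$ pairs $\mu$
  with $s<\ell(\mu)\le2s$.
\end{lemma}

\begin{proof}
  It suffices to bound the set $S$ of such pairs that have a given axis.
  Every proper descendant of a pair of $S$ has a box of extent at most
  $s$ along this axis, and so is not in $S$. Hence the cells of the
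  pairs of $S$ have disjoint interiors. By Observation~\ref{obs:fat},
  for each $\mu\in S$ we can choose an axis-parallel cube
  $Q_\mu\subseteq C(\mu)$ of side $s/2$ that contains the point
  $(p_\mu,q_\mu)$.

  Let $K$ be the set of points within distance $\sqrt d\,s/2$ of $P$,
  and let $\delta=5\sqrt d\,s$. The diameter of $K$ is at most
  $1+\delta$. If $(x,y)\in Q_\mu$, then
  $|xp_\mu|,|yq_\mu|\le\sqrt d\,s/2$. So $x,y\in K$ and, by
  Lemma~\ref{lem:alg}(ii),
  \[
    |xy|\;\ge\;|p_\mu q_\mu|-\sqrt d\,s
    \;\ge\;1-4\sqrt d\,s-\sqrt d\,s\;=\;1-\delta .
  \]
  All the cubes thus lie in the set $X$ of Lemma~\ref{lem:volume}, and
  \[
    |S|\cdot(s/2)^{2d}\;\le\;\vol X\;=\;O\bigl(s^{(d+3)/2}\bigr).
  \]
  (If $\delta>1/2$, the last estimate holds because $s=\Omega(1)$ and
  $K$ has diameter $O(1)$.) Finally, $2d-(d+3)/2=3(d-1)/2$.
\end{proof}

\begin{theorem}[Har-Peled \cite{Har01}]\label{thm:main}
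  Given $n$ points in $\Real^d$ with diameter $\Delta$, \Alg{} returns a
  value in $[(1-\eps)\Delta,\Delta]$, and its running time is
  \[
    O\!\left(\left(n+\frac{1}{\eps^{3(d-1)/2}}\right)\log\frac1\eps\right).
  \]
\end{theorem}

\begin{proof}
  The output is correct by Lemma~\ref{lem:alg}, and every expanded pair
  has $\eps/(2d)<\ell(\mu)\le1$. Sum Lemma~\ref{lem:count} over the
  values $s=1/2,1/4,\ldots$ that exceed $\eps/(4d)$. The sum is
  geometric, so $O(1/\eps^{3(d-1)/2})$ pairs are expanded, and each
  expansion creates two pairs. Apart from the splitting of nodes, each
  created pair costs constant time and at most two heap operations,
  which take $O(\log(1/\eps))$ time each.

  A node $u$ is split only as the larger entry of an expanded pair, so
  then $\lmax(u)>\eps/(2d)$. Going down the tree, each split along a
  given coordinate axis at least halves the extent along that axis,
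  which is at most $1$ at the root. So a path contains at most
  $1+\log_2(2d/\eps)$ splits along each of the $d$ axes, and the tree
  that is built has $O(\log(1/\eps))$ levels. The nodes of one level
  store disjoint sets, so all the splits together take
  $O(n\log(1/\eps))$ time.
\end{proof}

\begin{remark}
  An implementation may avoid symmetric copies by expanding a pair
  $(u,u)$ directly into $(u_1,u_1)$, $(u_1,u_2)$ and $(u_2,u_2)$, where
  $u_1,u_2$ are the children of $u$. The proof covers this version too.
  Cut the cell of $(u,u)$ by the bisecting hyperplane in both factors of
  $\Real^d\times\Real^d$, keep three of the four parts, and take either
  direction as the axis. In Lemma~\ref{lem:alg}, follow the diametrical
  pair up to the order of its two points.
\end{remark}

\section{Conclusions}
\label{sec:concl}

The exponent $3(d-1)/2$ is the difference between the dimension $2d$ of
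the space of pairs and the exponent $(d+3)/2$ in the volume of the
nearly diametrical ones. The latter is attained by a ball \cite{MM07},
so Lemma~\ref{lem:volume} cannot be improved.

The proof uses nothing about the key $M$ except~\eqref{eq:M} and the
fact that it can be evaluated in constant time. It therefore also
applies to tighter keys, such as the largest distance between the boxes
$\R(u)$ and $\R(v)$. In particular, it does not need the keys to
decrease from a pair to its children, a property that the original
analysis uses \cite[Corollary~4.1]{Har01} and that can fail. For
$P=\{(-10,0),(-2,1),(2,-1)\}$, the first pair has key $2\sqrt{37}<12.2$,
while one of its children has key $4+\sqrt5+\sqrt{37}>12.3$.

\end{document}
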